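\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\n}{{\bf n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nik}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\supp}[1]{{\rm supp\/}(#1)}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF RATIO ASYMPTOTICS FOR THE HERMITE-PAD\'E
POLYNOMIALS OF A NIKISHIN SYSTEM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of L\'opez
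Garc\'ia and L\'opez Lagomasino on ratio asymptotics of multiple
orthogonal polynomials for Nikishin systems generated by measures of
Denisov type. One weak limit, which we prove directly, shows that
the ratios of the functions of second type converge to the branches
of a meromorphic function with a single pole on a compact Riemann
surface. No version of Rakhmanov's theorem is assumed.
\end{abstract}

\section{Introduction}

Rakhmanov's theorem \cite{Rak1}, \cite{Rak2} concerns the monic
orthogonal polynomials $Q_n$ of a measure on $[a,b]$ whose
derivative is positive almost everywhere. It says that
\[
\lim_{n\to\infty}\frac{Q_{n+1}(z)}{Q_n(z)}
=\frac12\Bigl(z-\frac{a+b}{2}+\sqrt{(z-a)(z-b)}\Bigr),
\qquad \K\subset\C\setminus[a,b].
\]
Here and below, such square roots behave like $z$ at infinity, and
$\K\subset\Omega$ indicates uniform convergence on the compact
subsets of $\Omega$. Denisov \cite{Den} showed that the measure may
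also have isolated mass points outside the interval. For varying
measures, the corresponding results are due to L\'opez Lagomasino
\cite{Lop} and to Barrios, de la Calle and L\'opez Lagomasino
\cite{BCL}. For Nikishin systems \cite{Nik}, the analogue of
Rakhmanov's theorem was found by Aptekarev, L\'opez Lagomasino and
Rocha \cite{ALR}, and that of Denisov's theorem by L\'opez Garc\'ia
and L\'opez Lagomasino \cite{LL}. Our purpose is to give a simpler
proof of this last result.

We write $\wh\alpha(z)=\int(z-x)^{-1}d\alpha(x)$ for the Cauchy
transform of a measure $\alpha$, and $g\alpha$ for the measure
$g\,d\alpha$. If $\alpha,\beta$ are supported on disjoint compact
intervals, put $\langle\alpha,\beta\rangle=\wh\beta\alpha$. Let
$\sigma_1,\dots,\sigma_m$ be finite Borel measures of constant sign
with infinite compact supports in $\R$. Denote the convex hull of
$\supp{\sigma_k}$ by $\Delta_k$, and suppose that
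$\Delta_k\cap\Delta_{k+1}=\emptyset$ for $k<m$. Set
\[
s_{j,j}=\sigma_j,\qquad
s_{k,j}=\langle\sigma_k,\dots,\sigma_j\rangle
:=\langle\sigma_k,s_{k+1,j}\rangle\quad(k<j),\qquad s_j=s_{1,j}.
\]
Then $(s_1,\dots,s_m)=\Nik(\sigma_1,\dots,\sigma_m)$ is a {\em
Nikishin system}. For $\n=(n_1,\dots,n_m)\in\Z_+^m$, a {\em multiple
orthogonal polynomial} $Q_\n$ is a monic polynomial of degree at
most $|\n|=n_1+\dots+n_m$ such that
\begin{equation}\label{orth}
\int x^\nu Q_\n(x)\,ds_j(x)=0,\qquad 0\le\nu<n_j,\quad 1\le j\le m.
\end{equation}
It exists by linear algebra. Its uniqueness, for the multi-indices
that we consider, will come out of the proof.

For $m\ge4$, let $\Z_+^m(*)$ consist of the multi-indices having no
{\em increasing triple} $n_i<n_j<n_k$, $i<j<k$. For $m\le3$ we put
$\Z_+^m(*)=\Z_+^m$, as in \cite[Section 3]{LL}. By $\n_l$ we mean
$\n$ with $n_l$ replaced by $n_l+1$.

\begin{defn}
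Given a permutation $\tau$ of $\{1,\dots,m\}$, we write
$\n\in\Z_+^m(*,\tau)$ if $\n\in\Z_+^m(*)$,
$n_{\tau(1)}\ge\dots\ge n_{\tau(m)}$, and $\tau(i)<\tau(i+1)$
whenever $n_{\tau(i)}=n_{\tau(i+1)}$.
\end{defn}

We say that $\sigma_k$ is of {\em Denisov type} on
$\wt\Delta_k=[a_k,b_k]$, $a_k<b_k$, if $|\sigma_k'|>0$ a.e.\ on
$\wt\Delta_k$ and $\supp{\sigma_k}$ has no accumulation points
outside $\wt\Delta_k$. With the convention
$\wt\Delta_0=\wt\Delta_{m+1}=\emptyset$, take the sheets
\[
\mathcal R_k=\overline\C\setminus(\wt\Delta_k\cup\wt\Delta_{k+1}),
\qquad k=0,\dots,m,
\]
and join $\mathcal R_{k-1}$ to $\mathcal R_k$ crosswise along
$\wt\Delta_k$. The result is a compact Riemann surface $\mathcal R$
of genus zero. For $1\le l\le m$, let $G^{(l)}$ be the conformal map
of $\mathcal R$ onto $\overline\C$ whose branches
$G_k^{(l)}=G^{(l)}|_{\mathcal R_k}$ satisfy
\[
G_0^{(l)}(z)=z+\mathcal O(1),\quad z\to\infty,\qquad\qquad
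G_l^{(l)}(\infty)=0.
\]

\begin{theo}[\cite{LL}]\label{main}
Suppose that each generator $\sigma_k$ of the Nikishin system is of
Denisov type on $\wt\Delta_k$. Let $\Lambda$ be an infinite sequence
of distinct multi-indices with
\begin{equation}\label{diag}
\sup_{\n\in\Lambda}\bigl(m\max_k n_k-|\n|\bigr)<\infty .
\end{equation}
If $l$ and $\tau$ are such that $\n,\n_l\in\Z_+^m(*,\tau)$ for every
$\n\in\Lambda$, then
\begin{equation}\label{limit}
\lim_{\n\in\Lambda}\frac{Q_{\n_l}(z)}{Q_\n(z)}
=G_0^{(\tau^{-1}(l))}(z),\qquad\K\subset\C\setminus\supp{\sigma_1}.
\end{equation}
\end{theo}

The 2007 preprint of \cite{LL}, whose numbering we follow, has the
superscript $l$ in (\ref{limit}). It should be $\tau^{-1}(l)$, the
index that occurs in Lemma 4.1 of that paper; see Remark
\ref{compare} below. With ${\bf 1}=(1,\dots,1)$, we also recover

\begin{co}[\cite{LL}]\label{cor}
For the same measures, and any infinite sequence
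$\Lambda\subset\Z_+^m(*)$ of distinct multi-indices satisfying
$(\ref{diag})$,
\[
\lim_{\n\in\Lambda}\frac{Q_{\n+{\bf 1}}(z)}{Q_\n(z)}
=\prod_{l=1}^mG_0^{(l)}(z),\qquad\K\subset\C\setminus\supp{\sigma_1}.
\]
\end{co}

The proof in \cite{LL} starts from the AT property and from
orthogonality relations established in \cite{FL1} and \cite{FL2}. It
then applies the theorems of \cite{BCL} on weak, ratio and relative
asymptotics for varying measures. This leads to a system of boundary
value problems for Szeg\H{o} functions, whose unique solution is
taken from \cite{ALR}. As far as we know, all later treatments rest
on this scheme. They include the survey \cite{Sur} and the
extensions to mixed type polynomials \cite{FLLS}, to arbitrary
orderings of the components \cite{FL3}, and to multi-level
polynomials \cite{GLM}. We do not consider these extensions here.

We assume none of those results. The only asymptotic information
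that we need is one weak limit, Lemma \ref{weak}, and we prove it in
about a page. We apply it to three polynomials: $Q_\n$, $Q_{\n_l}$,
and a linear combination of the two which is, up to a linear factor,
the multiple orthogonal polynomial of another Nikishin system. The
three resulting relations say that the limiting ratios join
analytically on $\mathcal R$, and Liouville's theorem identifies
them. Thus AT systems, relative asymptotics, Szeg\H{o} functions and
the boundary value problem all disappear. Our tools are Gauss
quadrature, normal families, and textbook facts on Cauchy
transforms.

Several ingredients are borrowed, although all are proved here.
The functions of second type and their varying measures come from
\cite{GRS}, and the use of real linear combinations of $Q_\n$ and
$Q_{\n_l}$ from \cite{ALR}. Zeros are counted as in \cite[Lemma
2.2]{GLM}. Quotient formulas like (\ref{quot}) appear in \cite{FL3}
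and \cite{LL}. Our reordered measures are those of \cite{FL2} and
\cite{LL}, which we reach by iterating one transposition, well known
for $m=2$. The proof of Lemma \ref{weak} combines the argument of
Gonchar and L\'opez Lagomasino \cite{GL} for multipoint Pad\'e
approximants with an idea of Breimesser and Pearson \cite{BP}, from
whose work Remling \cite{Rem} derived Denisov's theorem. Lemma
\ref{glue} was suggested by the description of reflectionless Jacobi
matrices through their diagonal Green functions \cite[Lemma
8.1]{Tes}.

Section 2 reduces the problem to multi-indices with decreasing
components and introduces the functions of second type. Section 3
locates their zeros and proves the weak limit. In Section 4 we
obtain Theorem \ref{main} as part of a statement that covers the
functions of second type as well.

\section{Reordering and functions of second type}

The intervals $\wt\Delta_k\subset\Delta_k$ stay fixed, and
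$\Delta_0=\Delta_{m+1}=\emptyset$. Let $\M_k$ be the class of finite
measures of constant sign, supported in $\Delta_k$, that are of
Denisov type on $\wt\Delta_k$. The Cauchy transform of such a
measure has no zeros in $\C\setminus\Delta_k$. Multiplication by a
real continuous function without zeros on $\Delta_k$ preserves
$\M_k$.

Let $H(U)$ be the space of holomorphic functions on an open set $U$.
If $g\in H(U)$ and $\alpha$ is a finite signed measure with compact
support in $U$, then
\begin{equation}\label{basic}
g(z)\wh\alpha(z)-\wh{g\alpha}(z)
=\int\frac{g(z)-g(x)}{z-x}\,d\alpha(x)\in H(U).
\end{equation}
For $g=\wh\beta$ the difference quotient is
$\int(z-t)^{-1}(t-x)^{-1}d\beta(t)$, so that
\begin{equation}\label{prod}
\wh\beta\,\wh\alpha-\wh{\langle\alpha,\beta\rangle}
=\wh{\langle\beta,\alpha\rangle}.
\end{equation}

\begin{lem}\label{inverse}
For $\alpha\in\M_k$ there are $\alpha^*\in\M_k$ and a polynomial
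$\ell$ of degree one such that $1/\wh\alpha=\ell+\wh{\alpha^*}$. If
$g$ is holomorphic near $\Delta_k$ and $f=g\wh\alpha-\wh{g\alpha}$,
then
\begin{equation}\label{quot}
\wh{g\alpha}/\wh\alpha={\rm const}-\wh{f\alpha^*}.
\end{equation}
\end{lem}

\begin{proof}
Up to sign, $1/\wh\alpha$ maps the upper half plane into itself. It
is holomorphic and real on $\R\setminus\Delta_k$ and has a simple
pole at infinity. The Herglotz representation therefore gives $\ell$
and a finite measure $\alpha^*$ of constant sign on $\Delta_k$. As
$1/\wh\alpha$ is meromorphic off $\wt\Delta_k$, the support of
$\alpha^*$ cannot accumulate there. Taking boundary values, we get
$|(\alpha^*)'|=|\alpha'|/|\wh\alpha|^2>0$ a.e.\ on $\wt\Delta_k$.
Finally, the function
\[
\wh{g\alpha}/\wh\alpha+\wh{f\alpha^*}
=g-f\ell-(f\wh{\alpha^*}-\wh{f\alpha^*})
\]
is holomorphic in $\overline\C\setminus\Delta_k$ by its first
expression, and near $\Delta_k$ by the second and (\ref{basic}).
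Hence it is constant.
\end{proof}

\begin{lem}\label{sort}
For each $\tau$ there are measures $\rho_k\in\M_k$, with
$\supp{\rho_1}=\supp{\sigma_1}$, such that any $Q_\n$ with
$\n\in\Z_+^m(*,\tau)$ is a multiple orthogonal polynomial of
$\Nik(\rho_1,\dots,\rho_m)$ for the multi-index
$(n_{\tau(1)},\dots,n_{\tau(m)})$.
\end{lem}

\begin{proof}
Suppose that $\n$ has no increasing triple and that $n_{j-1}<n_j$.
Then
\begin{equation}\label{ineq}
n_i\ge n_{j-1}\quad(i<j-1),\qquad\qquad n_i\le n_j\quad(i>j).
\end{equation}
Form a new Nikishin system, marked with a tilde, by changing only
the generators
\[
\wt\sigma_{j-1}=\wh\sigma_j\sigma_{j-1},\qquad
\wt\sigma_j=\sigma_j^*,\qquad
\wt\sigma_{j+1}=\wh\sigma_j\sigma_{j+1}\quad(\mbox{if }j<m).
\]
We have
\[
\wt s_{j-1,j-1}=s_{j-1,j},\quad
\wt s_{j-1,j}=\sigma_{j-1}-\ell s_{j-1,j},\quad
\wt s_{j-1,i}=c_is_{j-1,j}-s_{j-1,i}\quad(i>j),
\]
where the $c_i$ are constants. The second formula follows from
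$\wh\sigma_j\wh{\sigma_j^*}=1-\ell\wh\sigma_j$. For the third, take
$\alpha=\sigma_j$ and $g=\wh s_{j+1,i}$ in (\ref{quot}), note that
$f\alpha^*=\wt s_{j,i}$ by (\ref{prod}), and multiply by
$\wt\sigma_{j-1}$. Now apply the linear map
$\langle\sigma_1,\dots,\sigma_{j-2},\cdot\,\rangle$. Since
$\langle\alpha,\ell\beta\rangle-\ell\langle\alpha,\beta\rangle$ is a
constant multiple of $\alpha$, there are constants $d_i$ such that
\[
\wt s_{j-1}=s_j,\qquad
\wt s_j=s_{j-1}-\ell s_j+\sum_{i<j-1}d_is_i,\qquad
\wt s_i=c_is_j-s_i\quad(i>j),
\]
while $\wt s_i=s_i$ for $i<j-1$. By (\ref{ineq}) and $n_{j-1}<n_j$,
the polynomial $Q_\n$ satisfies (\ref{orth}) for the new system with
$n_{j-1}$ and $n_j$ interchanged.

The interchange creates no increasing triple, so it can be repeated.
Move $n_{\tau(1)}$ to the first place, then $n_{\tau(2)}$ to the
second, and so on. Each of them passes only strictly smaller
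components, and the transpositions used depend only on $\tau$. This
produces the $\rho_k$.

There remains the case $m=3$, $\tau=(3,2,1)$, that is,
$n_1<n_2<n_3$. With $s_{3,2}=\langle\sigma_3,\sigma_2\rangle$, take
\[
\rho_1=s_3,\qquad
\rho_2=(\wh s_{3,2}/\wh\sigma_3)\,s_{2,3}^*,\qquad
\rho_3=(\wh s_{2,3}/\wh\sigma_2)\,s_{3,2}^*.
\]
For $\alpha=s_{2,3}$ and $g=1/\wh\sigma_3$, (\ref{prod}) gives
$f=-\wh s_{3,2}/\wh\sigma_3$, so (\ref{quot}) reads
$\wh\sigma_2/\wh s_{2,3}=c+\wh\rho_2$. Symmetrically,
$\wh\sigma_3/\wh s_{3,2}=d+\wh\rho_3$, whence
$\langle\rho_2,\rho_3\rangle=s_{2,3}^*-d\rho_2$. Here $c,d$ are
constants. Consequently,
\[
\Nik(\rho_1,\rho_2,\rho_3)
=\bigl(s_3,\ s_2-cs_3,\ s_1-\ell s_3-d\,(s_2-cs_3)\bigr),
\qquad\deg\ell=1,
\]
and $Q_\n$ satisfies the orthogonality relations of this system for
$(n_3,n_2,n_1)$.
\end{proof}

From now on we work with a system $\Nik(\rho_1,\dots,\rho_m)$, where
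the $\rho_k\in\M_k$ are arbitrary, and with {\em decreasing}
multi-indices, $n_1\ge\dots\ge n_m$. The {\em functions of second
type} of a polynomial $P$ are
\[
\Psi_0=P,\qquad
\Psi_k(z)=\int\frac{\Psi_{k-1}(x)}{z-x}\,d\rho_k(x),
\quad k=1,\dots,m.
\]
They depend linearly on $P$. If $P\not\equiv0$, none of them
vanishes identically: by induction, $\Psi_{k-1}$ has finitely many
zeros on the infinite set $\supp{\rho_k}$. For $P=Q_\n$ we denote
them by $\Psi_{\n,k}$.

\begin{lem}\label{decay}
If $\n$ is decreasing and $P$ satisfies the relations $(\ref{orth})$
for the system $\Nik(\rho_1,\dots,\rho_m)$, then
$\Psi_k(z)=\mathcal O(z^{-n_k-1})$ as $z\to\infty$, for
$k=1,\dots,m$.
\end{lem}

\begin{proof}
Put $\rho_{k,j}=\langle\rho_k,\dots,\rho_j\rangle$. We claim that
$\int p\,\Psi_{k-1}\,d\rho_{k,j}=0$ whenever $j\ge k$ and
$\deg p<n_j$. For $k=1$ this is the hypothesis. For $j>k$, Fubini's
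theorem gives
\[
\int p\,\Psi_k\,d\rho_{k+1,j}
=\int p_1\Psi_{k-1}\,d\rho_k-\int p\,\Psi_{k-1}\,d\rho_{k,j},
\]
where $p_1(t)=\int\frac{p(x)-p(t)}{x-t}\,d\rho_{k+1,j}(x)$ has
degree less than $n_j\le n_k$. So the claim passes from $k$ to
$k+1$. Its case $j=k$ is the assertion of the lemma.
\end{proof}

\section{Location of zeros and varying measures}

\begin{lem}\label{zeros}
Let $P\not\equiv0$ be a real polynomial as in Lemma $\ref{decay}$.
\begin{itemize}
\item[\rm(i)] If $\deg P\le|\n|$, then $\deg P=|\n|$. Moreover,
$\Psi_k$ has exactly $n_{k+1}+\dots+n_m$ zeros in
$\C\setminus\Delta_k$, all of them in $\Delta_{k+1}$, for
$k=0,\dots,m$.
\item[\rm(ii)] If $\deg P=|\n|+1$, then no $\Psi_k$ has a zero in
$\C\setminus\R$.
\end{itemize}
\end{lem}

\begin{proof}
Let $1\le k\le m$, and let $w$ be a real polynomial, without zeros
on $\Delta_k$, such that $\Psi_k/w\in H(\C\setminus\Delta_k)$. For
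every polynomial $p$ with $\deg p\le n_k+\deg w$,
\begin{equation}\label{repr}
\frac{p(z)\Psi_k(z)}{w(z)}
=\int\frac{p(x)\Psi_{k-1}(x)}{w(x)}\,\frac{d\rho_k(x)}{z-x}.
\end{equation}
Indeed, the difference of the two sides is entire by (\ref{basic}),
and it vanishes at infinity by Lemma \ref{decay}. The coefficient of
$1/z$ in (\ref{repr}) gives
\begin{equation}\label{varorth}
\int p\,\Psi_{k-1}\,\frac{d\rho_k}{w}=0,\qquad\deg p<n_k+\deg w.
\end{equation}
Hence $\Psi_{k-1}$ changes sign at least $n_k+\deg w$ times on
$\Delta_k$.

Let $Z_k$ be the number of zeros of $\Psi_k$ in
$\C\setminus\Delta_k$, with multiplicities, and let $V_k\le Z_k$ be
the (finite) number of its sign changes on $\Delta_{k+1}$, with
$V_m=0$. The zeros are symmetric about $\R$, so we have shown that
$V_{k-1}\ge n_k+Z_k$. Since $Z_0=\deg P$, summation yields
\[
\sum_{k=0}^m(Z_k-V_k)\le\deg P-|\n|.
\]
If $\deg P\le|\n|$, all our inequalities must be equalities, which
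proves (i). A pair of conjugate non-real zeros would contribute $2$
to the left side, which proves (ii).
\end{proof}

Applying (i) to real and imaginary parts, we see that $Q_\n$ is
unique, real, and of degree $|\n|$. For $k=1,\dots,m$, let
$Q_{\n,k}$ be the monic polynomial of degree $n_k+\dots+n_m$ formed
with the zeros of $\Psi_{\n,k-1}$ on $\Delta_k$. Thus
$Q_{\n,1}=Q_\n$. Put $Q_{\n,0}=Q_{\n,m+1}=1$ and
$H_{\n,k}=Q_{\n,k}\Psi_{\n,k}/Q_{\n,k+1}$, so that $H_{\n,0}=1$.

Take $w=Q_{\n,k+1}$. By (\ref{varorth}), $Q_{\n,k}$ is orthogonal to
all polynomials of lower degree with respect to the varying measure
$\rho_{\n,k}$ below, and (\ref{repr}) with $p=Q_{\n,k}$ reads
\[
H_{\n,k}(z)=\int\frac{Q_{\n,k}^2(x)}{z-x}\,d\rho_{\n,k}(x),\qquad
\rho_{\n,k}=\frac{H_{\n,k-1}}{Q_{\n,k-1}Q_{\n,k+1}}\,\rho_k .
\]
By induction on $k$, these measures have constant sign. Let
$h_{\n,k}$ be the Cauchy transform of the probability measure
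proportional to $Q_{\n,k}^2\rho_{\n,k}$, and let $h_{\n,0}=1$. Then
\begin{equation}\label{factor}
\Psi_{\n,k}=\gamma_{\n,k}\,h_{\n,k}\,\frac{Q_{\n,k+1}}{Q_{\n,k}},
\qquad k=0,\dots,m,
\end{equation}
with constants $\gamma_{\n,k}\ne0$. The next lemma will give the
limit of $h_{\n,k}$. It is a version of \cite[Corollary 3]{BCL}.

\begin{lem}\label{weak}
Let $\sigma$ be a positive measure of Denisov type on $[a,b]$,
supported in a compact interval $\Delta$, and let $D\supset\Delta$
be an open disk. Let $N_n\to\infty$. Suppose that $\eta_n\in H(D)$
and the real polynomials $w_n$ are positive on $\Delta$, that
$\deg w_n<2N_n$, and that
\[
w_n\ne0,\qquad C^{-1}\le|\eta_n|\le C\qquad\mbox{in }D,
\]
with $C$ independent of $n$. If $q_n$ is the orthonormal polynomial
of degree $N_n$ for $(\eta_n/w_n)\sigma$, then the probability
measures $\omega_n=(q_n^2\eta_n/w_n)\sigma$ satisfy
\[
\lim_{n\to\infty}\wh\omega_n(z)=\frac1{\sqrt{(z-a)(z-b)}},
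\qquad\K\subset\C\setminus\supp\sigma .
\]
\end{lem}

\begin{proof}
By compactness we may assume that $\eta_n\to\eta$ locally uniformly
in $D$ and that $\omega_n\to\omega$ weakly. It suffices to identify
$\wh\omega$. Put $\mu_n=\eta_n\sigma$ and $\mu=\eta\sigma$.

\smallskip
{\em Step 1: quadrature.} Multiply the Gauss quadrature measure of
$\mu_n/w_n$ by $w_n$. We obtain a positive measure $\nu_n$, carried
by the zeros of $q_n$, such that
$\int(p/w_n)\,d\nu_n=\int(p/w_n)\,d\mu_n$ for $\deg p<2N_n$. The
choice $p=w_n$ shows that $\nu_n$ and $\mu_n$ have the same mass.
The choice $p(x)=(q_n^2(z)w_n(x)-w_n(z)q_n^2(x))/(z-x)$ shows that
\begin{equation}\label{error}
\wh\mu_n-\wh\nu_n=\frac{w_n}{q_n^2}\,\wh\omega_n .
\end{equation}
The left side is uniformly bounded on compact subsets of
$\overline\C\setminus\Delta$. The right side has at least $2N_n$
zeros in the compact set $\overline\C\setminus D$, counting the zero
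at infinity with its multiplicity. By the theorems of Montel and
Hurwitz, both sides tend to zero. Thus $\wh\nu_n\to\wh\mu$ off
$\Delta$, and $\nu_n\to\mu$ weakly.

\smallskip
{\em Step 2: $\omega$ is carried by $[a,b]$.} Let
$\xi\in\supp\sigma\setminus[a,b]$, and let $\delta>0$ be its
distance to the rest of $\supp\sigma$. Since $\nu_n\to\mu$ and
$\mu(\{\xi\})>0$, there are zeros $x_n$ of $q_n$ with $x_n\to\xi$.
The orthogonality of $q_n$ to $q_n/(x-x_n)$ means that
$\int(x-x_n)^{-1}d\omega_n(x)=0$. Separating the term $x=\xi$, we
get
\[
\omega_n(\{\xi\})\le 2|\xi-x_n|/\delta
\]
for large $n$ (both sides vanish if $x_n=\xi$). As $\xi$ is isolated
in $\supp\sigma$, it follows that $\xi\notin\supp\omega$.

\smallskip
{\em Step 3: the argument of $\wh\omega$ on $[a,b]$.} The Cauchy
transform of a positive measure $\alpha\neq0$ maps the lower half
plane into the upper one, $\C_+$. For a.e.\ $x$ it has a finite
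nonzero limit $\wh\alpha(x):=\wh\alpha(x-i0)$, and
$\Im\wh\alpha(x)=\pi\alpha'(x)$. All arguments below are taken in
$[0,\pi]$, and $\rightharpoonup$ denotes weak-star convergence in
$L^\infty$. We shall use the following fact:
\begin{itemize}
\item[$(\dagger)$] if uniformly bounded harmonic functions in a half
plane converge pointwise, their boundary values converge weak-star
to those of the limit.
\end{itemize}
Indeed, each weak-star cluster point has the limit function as its
Poisson integral, and this determines it.

For $\zeta\in\C_+$, set
\[
\theta_n(x,\zeta)=\arg(\wh\nu_n(x)-\overline\zeta),\qquad
\theta(x,\zeta)=\arg(\wh\mu(x)-\overline\zeta).
\]
These functions are bounded by $\pi$, and their gradients in $\zeta$
are bounded by $1/\Im\zeta$, uniformly in $n$ and $x$. We claim that
\begin{equation}\label{freeze}
\theta_n(x,\zeta(x))\rightharpoonup\theta(x,\zeta(x))
\end{equation}
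for every measurable $\zeta:[a,b]\to\C_+$. For constant $\zeta$ this
follows from Step 1 and $(\dagger)$. Hence it holds when $\zeta$
takes finitely many values. A general $\zeta$ is a pointwise limit
of such functions. By the two bounds and dominated convergence, the
resulting errors in (\ref{freeze}) tend to zero in $L^1[a,b]$,
uniformly in $n$. This proves the claim.

Since $\mu'>0$ a.e.\ on $[a,b]$, we may take $\zeta(x)=\wh\mu(x)$.
The right side of (\ref{freeze}) becomes $\arg(2\pi i\mu'(x))=\pi/2$.
Formula (\ref{basic}) with $g=\eta_n$, $\alpha=\sigma$ shows that
$\wh\mu_n(x)\to\wh\mu(x)$ a.e., so the same two bounds give
\[
\theta_n(x,\wh\mu_n(x))\rightharpoonup\pi/2\qquad\mbox{on }[a,b].
\]
But $\wh\nu_n(x)$ is real. Therefore, by (\ref{error}),
\[
\theta_n(x,\wh\mu_n(x))=\pi-\arg\bigl(\wh\mu_n(x)-\wh\nu_n(x)\bigr)
=\pi-\arg\wh\omega_n(x).
\]
Applying $(\dagger)$ to $\arg\wh\omega_n$, we conclude that
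$\arg\wh\omega(x)=\pi/2$ a.e.\ on $[a,b]$.

By Step 2, $\arg\wh\omega(x)$ equals $\pi$ for $x<a$ and $0$ for
$x>b$. So the arguments of $\wh\omega(z)$ and $1/\sqrt{(z-a)(z-b)}$
are bounded harmonic functions in the lower half plane with the same
boundary values. The quotient of these two functions is then
constant, and it equals $1$ at infinity.
\end{proof}

For $k=1,\dots,m$, put $R_k(z)=\sqrt{(z-a_k)(z-b_k)}$. Fix an open
disk $D_k\supset\Delta_k$, centered on $\R$, whose closure does not
meet $\Delta_{k-1}\cup\Delta_{k+1}$.

\begin{lem}\label{local}
Let $\Lambda$ be an infinite sequence of distinct decreasing
multi-indices satisfying $(\ref{diag})$, and let $1\le k\le m$. Then
\begin{equation}\label{product}
\Psi_{\n,k-1}\Psi_{\n,k}=u_{\n,k}\,h_{\n,k},
\end{equation}
where $u_{\n,k}\in H(D_k)$ has no zeros in $D_k$, and
\begin{equation}\label{hlimit}
\lim_{\n\in\Lambda}h_{\n,k}=1/R_k,\qquad
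\K\subset\C\setminus\supp{\rho_k}.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{factor}), $u_{\n,k}$ is a nonzero constant times
$h_{\n,k-1}Q_{\n,k+1}/Q_{\n,k-1}$. For $z\in D_k$ and
$x\in\Delta_{k-1}$, the real part of $1/(z-x)$ has a fixed sign and
stays away from zero. Thus $|h_{\n,k-1}|$ lies between two positive
constants in $D_k$, independently of $\n$. In particular, $u_{\n,k}$
has no zeros there.

By (\ref{diag}), $n_1-n_m$ is bounded and $\deg Q_{\n,k}\to\infty$.
Also,
\[
\deg(Q_{\n,k-1}Q_{\n,k+1})\le2\deg Q_{\n,k}+n_1-n_m .
\]
So for large $|\n|$ we can write $Q_{\n,k-1}Q_{\n,k+1}=\pm v_\n
w_\n$, where $v_\n$ is monic of bounded degree and
$\deg w_\n<2\deg Q_{\n,k}$. Put $\eta_\n=\pm h_{\n,k-1}/v_\n$,
choosing the signs so that $w_\n,\eta_\n>0$ on $\Delta_k$. Then
$|\rho_{\n,k}|=(\eta_\n/w_\n)|\rho_k|$, and Lemma \ref{weak} gives
(\ref{hlimit}).
\end{proof}

\section{Proofs of the main results}

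Let $\Lambda$ be as in Lemma \ref{local}, and suppose that $\n_l$ is
also decreasing for all $\n\in\Lambda$. For $k=0,\dots,m$, we study
\[
r_{\n,k}=\frac{\Psi_{\n_l,k}}{\Psi_{\n,k}}\qquad\mbox{in the domain}
\qquad\Omega_k=\C\setminus(\supp{\rho_k}\cup\supp{\rho_{k+1}}),
\]
where $\rho_0=\rho_{m+1}=0$. By Lemma \ref{zeros}(i), the numerator
and denominator have no zeros outside $\Delta_k\cup\Delta_{k+1}$. By
Lemma \ref{local}, applied in $D_k$ and $D_{k+1}$, they have none on
any given compact subset of $\Omega_k$ once $|\n|$ is large.
Moreover, (\ref{factor}) shows that
\begin{equation}\label{infty}
r_{\n,0}-z,\ r_{\n,1},\dots,r_{\n,m}\ \mbox{ are holomorphic at }
\infty,\qquad r_{\n,l}(\infty)=0 .
\end{equation}
By the maximum principle on the exterior of a fixed large circle,
finite locally uniform limits of these functions inherit
(\ref{infty}).

Lemma \ref{zeros}(ii), applied to $Q_{\n_l}-cQ_\n$ with $c\in\R$,
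says that $r_{\n,k}$ takes no real value off $\R$. Hence each point
of $\Omega_k$ is the center of a disk in which every $r_{\n,k}$ with
$|\n|$ large is holomorphic and omits one of the half-lines
$(-\infty,0]$, $[0,\infty)$. By Montel's theorem, any sequence of
positive multiples of the $r_{\n,k}$ has a subsequence that
converges locally uniformly in $\Omega_k$, either to a holomorphic
function or to $\infty$.

\begin{lem}\label{glue}
Every subsequence of $\Lambda$ has a further subsequence along which
$r_{\n,k}\to F_k\in H(\Omega_k)$ locally uniformly, for
$k=0,\dots,m$, and
\begin{equation}\label{join}
F_{k-1}=A_k+B_kR_k,\qquad F_k=A_k-B_kR_k\qquad
\mbox{in }D_k\setminus\supp{\rho_k},
\end{equation}
for $k=1,\dots,m$ and some $A_k,B_k\in H(D_k)$.
\end{lem}

\begin{proof}
We pass to subsequences without changing notation. The integral of
$1/r_{\n,0}$ over a circle around $\Delta_1$ equals $2\pi i$, so
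$r_{\n,0}$ cannot tend to $\infty$. Thus
$r_{\n,0}\to F_0\in H(\Omega_0)$, and $F_0(z)=z+\mathcal O(1)$ at
infinity. Fix $y\in\R\setminus\Delta_1$ with $c:=F_0(y)\ne0$, and
put $c_\n=r_{\n,0}(y)$. Then $c_\n\to c$, and
\[
Q_\n^y(z)=\frac{Q_{\n_l}(z)-c_\n Q_\n(z)}{z-y}
\]
is a monic polynomial of degree $|\n|$. It satisfies (\ref{orth})
for the Nikishin system $\Nik((x-y)\rho_1,\rho_2,\dots,\rho_m)$. Its
functions of second type with respect to that system are
$\Psi_{\n_l,k}-c_\n\Psi_{\n,k}$ for $k\ge1$. Lemma \ref{local}
applies to that system too; we denote its functions $h_{\n,k}$ by
$h^y_{\n,k}$.

Let $1\le k\le m$. The three functions
\begin{equation}\label{three}
\begin{gathered}
(r_{\n,k-1}-r_{\n,k})\,h_{\n,k},\qquad
r_{\n,k-1}\,r_{\n,k}\,\frac{h_{\n,k}}{h_{\n_l,k}},\\
(r_{\n,k-1}-c_\n)(r_{\n,k}-c_\n)\,\frac{h_{\n,k}}{h^y_{\n,k}}
\end{gathered}
\end{equation}
extend holomorphically to all of $D_k$. For the last two, this is
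(\ref{product}) applied to $Q_\n$, $Q_{\n_l}$ and $Q_\n^y$. The
first one equals
\[
(\Psi_{\n_l,k-1}\Psi_{\n,k}-\Psi_{\n,k-1}\Psi_{\n_l,k})/u_{\n,k}.
\]
By (\ref{basic}), $\Psi_k-\Psi_{k-1}\wh\rho_k\in H(D_k)$ for both
multi-indices, and the terms containing $\wh\rho_k$ cancel.

Assume inductively that $r_{\n,k-1}\to F_{k-1}\in H(\Omega_{k-1})$.
Put $\varepsilon_\n=1/\max\{1,|r_{\n,k}(i)|\}$. We may suppose that
$\varepsilon_\n\to\varepsilon\in[0,1]$ and
$\varepsilon_\n r_{\n,k}\to F\in H(\Omega_k)$. Multiply the
functions (\ref{three}) by $\varepsilon_\n$. By (\ref{hlimit}), they
then converge uniformly on each circle in $D_k$ that surrounds
$\Delta_k$, and hence also inside it. Therefore
\[
\frac{\varepsilon F_{k-1}-F}{R_k},\qquad F_{k-1}F,\qquad
(F_{k-1}-c)(F-\varepsilon c)
\]
extend holomorphically to $D_k$. Subtracting the last two and using
$c\ne0$, we find
\begin{equation}\label{sumdiff}
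\frac{\varepsilon F_{k-1}-F}{R_k}\in H(D_k),\qquad
\varepsilon F_{k-1}+F\in H(D_k).
\end{equation}
If $\varepsilon=0$, then $|F(i)|=1$, and (\ref{sumdiff}) makes $R_k$
meromorphic in $D_k$. This is impossible, because $R_k^2$ has a
simple zero at $a_k$. Hence $\varepsilon>0$,
$r_{\n,k}\to F_k:=F/\varepsilon$, and (\ref{sumdiff}) is
(\ref{join}).
\end{proof}

We now return to the original system. For $\n\in\Z_+^m(*,\tau)$,
the functions $\Psi_{\n,k}$ and the polynomials $Q_{\n,k}$ are
built from $Q_\n$ with the measures $\rho_k$ of Lemma \ref{sort}.
We write $\wt G_k$ for $G_k$ divided by the leading coefficient of
its Laurent expansion at infinity.

\begin{theo}\label{full}
Under the hypotheses of Theorem $\ref{main}$, put
$G=G^{(\tau^{-1}(l))}$. Then
\begin{equation}\label{psilimit}
\lim_{\n\in\Lambda}\frac{\Psi_{\n_l,k}}{\Psi_{\n,k}}=G_k,\qquad
\K\subset\Omega_k,\quad k=0,\dots,m,
\end{equation}
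and
\begin{equation}\label{qlimit}
\lim_{\n\in\Lambda}\frac{Q_{\n_l,k}}{Q_{\n,k}}
=\wt G_0\cdots\wt G_{k-1},\qquad
\K\subset\C\setminus\supp{\rho_k},\quad k=1,\dots,m.
\end{equation}
\end{theo}

\begin{proof}
Lemma \ref{sort} replaces $\n$ and $\n_l$ by two decreasing
multi-indices for one and the same system, and these differ in the
place $\tau^{-1}(l)$. So we may assume that $\tau$ is the identity.

Take a subsequence as in Lemma \ref{glue}. Over $D_k$, the sheets
$\mathcal R_{k-1}$ and $\mathcal R_k$ form the Riemann surface of
$R_k$. Thus (\ref{join}) says that $F_0,\dots,F_m$ are the branches
of a single function $F$, holomorphic at every point of $\mathcal R$
over $\C$, branch points included. By (\ref{infty}), $F-G$ is
holomorphic on the whole compact surface and vanishes at the point
at infinity of $\mathcal R_l$. Hence $F=G$. The limit does not
depend on the subsequence, and (\ref{psilimit}) follows.

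Formula (\ref{qlimit}) holds trivially for $k=0$, with an empty
product. Assume it for some $k<m$. By (\ref{factor}), (\ref{hlimit})
and (\ref{psilimit}),
\[
\frac{\gamma_{\n_l,k}}{\gamma_{\n,k}}\,
\frac{Q_{\n_l,k+1}}{Q_{\n,k+1}}
=\frac{Q_{\n_l,k}}{Q_{\n,k}}\,r_{\n,k}\,\frac{h_{\n,k}}{h_{\n_l,k}}
\longrightarrow\wt G_0\cdots\wt G_{k-1}G_k,\qquad\K\subset\Omega_k .
\]
The left side is holomorphic off $\Delta_{k+1}$, so the maximum
principle extends the convergence across $\Delta_k$. At infinity,
the left side and its limit both have a simple pole if $k<l$, and
both have a finite nonzero value if $k\ge l$. Comparing Laurent
coefficients, we see that $\gamma_{\n_l,k}/\gamma_{\n,k}$ tends to
the leading coefficient of $G_k$. This gives (\ref{qlimit}) for
$k+1$.
\end{proof}

Since $\supp{\rho_1}=\supp{\sigma_1}$, the case $k=0$ of
(\ref{psilimit}) is Theorem \ref{main}.

\medskip

\noindent{\sl Proof of Corollary \ref{cor}.} The multi-indices $\n$
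and $\n+{\bf 1}$ belong to the same class $\Z_+^m(*,\tau)$, and
there are finitely many classes. By Lemma \ref{sort}, we may
therefore assume that all $\n\in\Lambda$ are decreasing. Pass from
$\n$ to $\n+{\bf 1}$ by raising the components one at a time, from
left to right. The intermediate multi-indices are decreasing, so by
Theorem \ref{main} the ratio at the $l$-th step tends to
$G_0^{(l)}$. \hfill$\Box$

\begin{rmk}\label{compare}
Formula (\ref{qlimit}) is \cite[Theorem 4.1]{LL}. Indeed, the
transpositions in Lemma \ref{sort} that bring the $r$-th component
to the front, $r\ge2$, produce the generators
\[
(s_{1,r},\ s_{2,r}^*,\ \wh s_{2,r}s_{3,r}^*,\dots,\
\wh s_{r-1,r}s_{r,r}^*,\ \wh\sigma_r\sigma_{r+1},\
\sigma_{r+2},\dots,\sigma_m).
\]
This is one step of the construction in \cite[Section 2]{LL}, and
our measures for $n_1<n_2<n_3$ are also the ones used there. So the
polynomials $Q_{\n,k}$ are the same. The limit is written in
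\cite{LL} as the normalized product of the branches $k,\dots,m$ of
$1/G$. This agrees with (\ref{qlimit}), because $G_0\cdots G_m$ is
constant by Liouville's theorem.

In both theorems the superscript must be $\tau^{-1}(l)$. For
example, take $m=2$, $\n=(n,n+1)$ and $l=2$. By Lemma \ref{sort},
$Q_{\n_l}/Q_\n$ is the ratio for the multi-indices $(n+2,n)$ and
$(n+1,n)$ of another system with the same intervals $\wt\Delta_k$.
Its limit is $G_0^{(1)}$, which differs from $G_0^{(2)}$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ALR} A.I. Aptekarev, G. L\'opez Lagomasino, and I.A. Rocha,
{\em Ratio asymptotics of Hermite-Pad\'e polynomials for Nikishin
systems,} Sb. Math. {\bf 196} (2005), 1089--1107.

\bibitem{BCL} D. Barrios, B. de la Calle, and G. L\'opez Lagomasino,
{\em Ratio and relative asymptotics of polynomials orthogonal with
respect to varying Denisov-type measures,} J. Approx. Theory
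{\bf 139} (2006), 223--256.

\bibitem{BP} S.V. Breimesser and D.B. Pearson, {\em Asymptotic value
distribution for solutions of the Schr\"odinger equation,} Math.
Phys. Anal. Geom. {\bf 3} (2000), 385--403.

\bibitem{Den} S.A. Denisov, {\em On Rakhmanov's theorem for Jacobi
matrices,} Proc. Amer. Math. Soc. {\bf 132} (2004), 847--852.

\bibitem{FLLS} U. Fidalgo, A. L\'opez Garc\'ia, G. L\'opez
Lagomasino, and V.N. Sorokin, {\em Mixed type multiple orthogonal
polynomials for two Nikishin systems,} Constr. Approx. {\bf 32}
(2010), 255--306.

\bibitem{FL1} U. Fidalgo and G. L\'opez Lagomasino, {\em On perfect
Nikishin systems,} Comput. Methods Funct. Theory {\bf 2} (2002),
415--426.

\bibitem{FL2} U. Fidalgo and G. L\'opez Lagomasino, {\em Rate of
convergence of generalized Hermite-Pad\'e approximants of Nikishin
systems,} Constr. Approx. {\bf 23} (2006), 165--196.

\bibitem{FL3} U. Fidalgo and G. L\'opez Lagomasino, {\em Nikishin
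systems are perfect,} Constr. Approx. {\bf 34} (2011), 297--356;
arXiv:1001.0554.

\bibitem{GL} A.A. Gonchar and G. L\'opez Lagomasino, {\em On
Markov's theorem for multipoint Pad\'e approximants,} Math. USSR Sb.
{\bf 34} (1978), 449--459.

\bibitem{GRS} A.A. Gonchar, E.A. Rakhmanov, and V.N. Sorokin, {\em
Hermite-Pad\'e approximants for systems of Markov-type functions,}
Mat. Sb. {\bf 188} (1997), 33--58.

\bibitem{GLM} L.G. Gonz\'alez Ricardo, G. L\'opez Lagomasino, and
S. Medina Peralta, {\em On the convergence of multi-level
Hermite-Pad\'e approximants,} arXiv:2106.11370.

\bibitem{LL} A. L\'opez Garc\'ia and G. L\'opez Lagomasino, {\em
Ratio asymptotic of Hermite-Pad\'e orthogonal polynomials for
Nikishin systems. II,} Adv. Math. {\bf 218} (2008), 1081--1106;
arXiv:0707.1996.

\bibitem{Lop} G. L\'opez Lagomasino, {\em On the asymptotics of the
ratio of orthogonal polynomials and convergence of multipoint Pad\'e
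approximants,} Math. USSR Sb. {\bf 56} (1987), 207--220.

\bibitem{Sur} G. L\'opez Lagomasino, {\em An introduction to
multiple orthogonal polynomials and Hermite-Pad\'e approximation,}
arXiv:1910.08548.

\bibitem{Nik} E.M. Nikishin, {\em On simultaneous Pad\'e
approximants,} Math. USSR Sb. {\bf 41} (1982), 409--426.

\bibitem{Rak1} E.A. Rakhmanov, {\em On the asymptotics of the ratio
of orthogonal polynomials,} Math. USSR Sb. {\bf 32} (1977),
199--213.

\bibitem{Rak2} E.A. Rakhmanov, {\em On the asymptotics of the ratio
of orthogonal polynomials. II,} Math. USSR Sb. {\bf 46} (1983),
105--117.

\bibitem{Rem} C. Remling, {\em The absolutely continuous spectrum of
Jacobi matrices,} Ann. of Math. {\bf 174} (2011), 125--171;
arXiv:0706.1101.

\bibitem{Tes} G. Teschl, {\em Jacobi Operators and Completely
Integrable Nonlinear Lattices,} Math. Surveys Monogr. {\bf 72},
Amer. Math. Soc., Providence, R.I., 2000.

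\end{thebibliography}
\end{document}
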